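\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\bf F}}
\newcommand{\D}{{\cal D}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\ $\Box$\par\smallskip}

\title{On the distance between decompositions of a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Two ways of writing a tensor of $V_1\otimes\cdots\otimes V_n$ as a sum of
simple tensors can always be transformed into each other by applying the
distributive law in one factor at a time. We call the least number of
applications their {\em distance}, and we study its size. The setting is
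that of the flip graphs of Kauers and Moosbauer (\cite{km}), except that
the order $n$ is arbitrary. There are two questions: how many steps may
be necessary, and how many are always sufficient.

Walks on the set of decompositions of a tensor are used to search for fast
multiplication algorithms. Connectivity theorems are known for matrix
multiplication (\cite{km}, \cite{aih}) and for tensors of any order over
the field with two elements (\cite{koyfman}, appendix D). For the product
of two polynomials, explicit paths leading to the
evaluation--interpolation algorithm are constructed in \cite{ck}. The
general connectivity argument expands every term in a fixed basis, so its
length is exponential in $n$ even if both decompositions are short. The
closest lower bound that we know comes from proof complexity. Grigoriev
and Hirsch (\cite{gh}) proposed interpolation identities as hard instances
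for the manipulation of formulas, and Hrube\v s and Tzameret (\cite{ht})
proved an exponential bound for proofs of depth three that are analytic
and satisfy a regularity condition. We put no condition on the order of
the steps, and we allow the introduction of arbitrary cancelling terms.
Our first result is (see thm.~\ref{waring}):

\begin{thm}\label{intro1}
Over any field, two distinct Waring decompositions of a symmetric tensor
of order $n$ are at distance at least $n^{(1/81-o(1))\log n}$.
\end{thm}

The same bound holds for two distinct evaluation--interpolation algorithms
for the product of $n$ linear polynomials; these are decompositions of
minimal length $n+1$ (see thm.~\ref{toom}). Both statements are cases of
a general bound (thm.~\ref{main1}), which applies also to much more
powerful moves, acting on about $\sqrt n$ factors at once.

The proof attaches an invariant to any given short path. The terms met
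along the path form a finite set $P$, with the Hamming metric. A linear
form is useless as an invariant, since it takes the same value on all
decompositions of a tensor. We construct instead a function on $P$ that
agrees with a linear form only locally. If $P$ is small, then around each
of its points there is a scale at which balls grow slowly, and at that
scale we are able to build cut-off functions. Selecting a scale of slow
growth is a device that goes back to Gromov (\cite{gromov}), and we colour
nets in the manner of Assouad (\cite{assouad}). A bound of the same shape
for monotone switching networks was proved, by a different method, by
Potechin (\cite{potechin}).

In the opposite direction, we show that the expansion in a basis can be
avoided, and that the distance is bounded in terms of the number of
summands alone. Together, the two bounds determine the order of growth
(see thm.~\ref{main2} and cor.~\ref{order}):

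\begin{thm}\label{intro2}
Let $\F$ be an infinite field. Let $\delta(r)$ be the largest distance
between two decompositions with at most $r$ terms of one tensor over $\F$,
the order and the dimensions being arbitrary. Then $\delta(r)$ is finite,
and
$$\left(\tfrac1{81}-o(1)\right)(\log r)^2\le\log\delta(r)\le
(1+o(1))(\log r)^2.$$
\end{thm}

We do not determine the best constant. Our examples need the order and the
size of the field to grow with $r$, and we prove no matching lower bound
for a fixed order or a fixed finite field.

Section 1 sets up decompositions and moves. The interpolation lemmas and
the construction of the invariant occupy sections 2 and 3, and the lower
bounds are derived from them in section 4. Section 5 gives two lemmas on
relations among simple tensors, which are used in section 6 to complete
the proof of theorem \ref{intro2}.

\paragraph{Notation and conventions:}
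Vector spaces are finite dimensional over a field $\F$, and $\langle
S\rangle$ is the span of a set $S$. Logarithms are to the base $2$. For a
finite set $I$ and $p,q\in\F^I$, we write $d(p,q)$ for the number of
indices $i$ with $p_i\ne q_i$, and $d_J(p,q)$ for the number of those that
lie in a subset $J\subset I$. Diameters and distances between sets refer
to $d$, unless otherwise stated. A polynomial is {\em multilinear in $J$}
if it involves only the variables $x_i$, $i\in J$, and has degree at most
$1$ in each of them.

\section{Decompositions and moves}

Here we give the basic definitions, and we translate linear forms on a
tensor product into multilinear polynomials.

Let $V=V_1\otimes\cdots\otimes V_n$. The integer $n$ is the {\em order},
and the indices $1,\ldots,n$ are the {\em slots}. A {\em term} is a nonzero
tensor $t=v_1\otimes\cdots\otimes v_n$; its factors are determined up to
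scalars. For two terms $t,t'$ we denote by $d(t,t')$ the number of slots in
which their factors are not proportional. A {\em decomposition} of
$T\in V$ is a finite multiset of terms with sum $T$, and a {\em relation}
is a decomposition of $0$. When a formula produces the zero tensor as a
summand, it is understood that this summand is dropped.

\begin{defn}
An {\em elementary move} on a decomposition is one of the following
operations, or the inverse of one:

i) the replacement of a term
$v_1\otimes\cdots\otimes(v_i'+v_i'')\otimes\cdots\otimes v_n$ by the two
terms $v_1\otimes\cdots\otimes v_i'\otimes\cdots\otimes v_n$ and
$v_1\otimes\cdots\otimes v_i''\otimes\cdots\otimes v_n$;

ii) the insertion of a pair of terms $t,-t$.

\noindent The least number of elementary moves leading from $\D$ to $\D'$
is denoted by $\dist(\D,\D')$.
\end{defn}

Terms are tensors and not expressions, so moving a scalar from one factor
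to another costs nothing. The lower bound will hold for a larger class of
operations.

\begin{defn}
A {\em move of width $w$} replaces a sub-multiset of a decomposition by
another multiset of terms with the same sum, subject to the following
condition. If we call the removed and the inserted terms the terms {\em
involved} in the move, then $d(t,t')\le w$ for any two of them.
\end{defn}

An elementary move has width $1$ and involves at most three terms. The
{\em flip}
$$a\otimes b\otimes c+a\otimes b'\otimes c'\ \longmapsto\
a\otimes(b+b')\otimes c+a\otimes b'\otimes(c'-c),$$
where $a$ is a term in all the slots but two, has width $2$ and is obtained
by two elementary moves.

\begin{prop}\label{coord}
Assume that $\F$ is infinite. Let $E$ be a finite set of terms and let
$z\in V$ be nonzero. Then there are a linear form
$\alpha=\alpha_1\otimes\cdots\otimes\alpha_n$ on $V$, vanishing at no
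element of $E\cup\{z\}$, and a map $x:E\to\F^n$, such that:

i) $d(x(t),x(t'))=d(t,t')$ for $t,t'\in E$;

ii) for every multilinear polynomial $f$ there is a linear form $\varphi$
on $V$ with $\varphi(t)=\alpha(t)f(x(t))$ for all $t\in E$.
\end{prop}
\proof
The value of $\alpha$ at a nonzero tensor is a nonzero polynomial function
of $(\alpha_1,\ldots,\alpha_n)$, so $\alpha$ exists. For each $i$, choose
$\beta_i\in V_i^*$ injective on the finite set of the vectors
$v_i/\alpha_i(v_i)$, where $v_i$ runs through the $i$-th factors of the
elements of $E$. Set
$x(v_1\otimes\cdots\otimes v_n)_i=\beta_i(v_i)/\alpha_i(v_i)$. Then i)
holds. It suffices to prove ii) for $f=\prod_{i\in S}x_i$, and in this
case $\varphi$ is the tensor product of the $\beta_i$ for $i\in S$ and of
the $\alpha_i$ for $i\notin S$.
\qed

\section{Hamming distance and multilinear interpolation}

The purpose of this section is to separate two distant finite sets by a
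multilinear polynomial. Distance alone is not enough for this. For
instance, the points $(a,\ldots,a)\in\F^n$ are at distance $n$ from each
other, but a multilinear polynomial that vanishes at $n+1$ of them
vanishes at all of them. What we need in addition is a bound on covering
numbers.

\begin{defn}
Let $\sigma>0$. A nonempty finite set $U\subset\F^I$ is {\em
$\sigma$-clustered} if it is the union of $D$ sets of diameter at most
$\sigma$, called {\em clusters}, for some $D$ with
$D(\log|U|+1)\le\sigma$.
\end{defn}

The projection of a $\sigma$-clustered set to $\F^J$, $J\subset I$, is again
$\sigma$-clustered. For $p\in\F^I$ and $J\subset I$ we set
$$e_J(p)=\bigotimes_{i\in J}(1,p_i)\in(\F^2)^{\otimes J},$$
with $e_\emptyset(p)=1$. The functions $p\mapsto\varphi(e_J(p))$, for
$\varphi$ a linear form, are exactly those given by polynomials
multilinear in $J$.

\begin{lem}\label{point}
Let $U\subset\F^I$ be $\sigma$-clustered, and let $c\in\F^I$ satisfy
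$d(c,U)\ge3\sigma$. Then $e_I(c)\notin\langle e_I(U)\rangle$.
\end{lem}
\proof
We construct a product of factors $x_i-a_i$, with distinct indices $i$ and
with $a_i\ne c_i$, that vanishes on $U$. A point of $U$ will be said to
{\em survive} as long as none of the factors already chosen vanishes at it.
We treat the clusters one after the other, spending at most $\log|U|+1$
factors on each. Thus fewer than $\sigma$ indices are in use whenever a new
factor has to be chosen.

Fix a point $q$ of the current cluster. There are more than $2\sigma$ unused
indices $i$ with $q_i\ne c_i$. Every point of the cluster differs from $q$
in at most $\sigma$ coordinates, and therefore agrees with $q$ in at least
half of these. By averaging, there is one such index $i$ at which at least
half of the surviving points of the cluster agree with $q$. We choose the
factor $x_i-q_i$. After at most $\log|U|+1$ steps no point of the cluster
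survives.
\qed

\begin{prop}\label{separate}
Let $U,U'\subset\F^I$ be $\sigma$-clustered sets with $d(U,U')\ge6\sigma$.
Then there is a multilinear polynomial equal to $1$ on $U$ and to $0$ on
$U'$.
\end{prop}
\proof
There is a linear form equal to $1$ at every $e_I(p)$, so it is enough to
prove that $\langle e_I(U)\rangle\cap\langle e_I(U')\rangle=0$. Suppose
that this fails. We consider triples $(J,S,z)$ with $J\subset I$,
$S\subset U'$ and
\begin{equation}\label{triple}
0\ne z\in\langle e_J(U)\rangle\cap\langle e_J(S)\rangle,
\end{equation}
starting from one with $J=I$ and $S=U'$. We will show that, if
$|I\setminus J|<\sigma$ and $C$ is a cluster of $U'$ that meets $S$, then
one can pass to a new triple by removing one index from $J$ and at least
half of the points of $S\cap C$ from $S$. Since $U'$ is $\sigma$-clustered,
at most $\sigma$ such steps make $S$ empty, and this contradicts
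(\ref{triple}).

Fix $c\in C$. For $i\in J$, let $\kappa_i$ be the contraction of the $i$-th
factor of $(\F^2)^{\otimes J}$ with the linear form $(a,b)\mapsto b-c_ia$.
Thus
\begin{equation}\label{contract}
\kappa_i(e_J(p))=(p_i-c_i)\,e_{J\setminus\{i\}}(p).
\end{equation}
Let $J_0$ be the set of the $i\in J$ with $\kappa_i(z)=0$. The kernel of the
above linear form is spanned by $(1,c_i)$, so $z=e_{J_0}(c)\otimes z'$ with
$0\ne z'\in(\F^2)^{\otimes(J\setminus J_0)}$. Contracting with a linear
form that takes the value $1$ at $z'$, we get
$e_{J_0}(c)\in\langle e_{J_0}(U)\rangle$. By lemma \ref{point}, applied in
$\F^{J_0}$, there is $p\in U$ with $d_{J_0}(c,p)<3\sigma$. It follows that
$$6\sigma\le d(c,p)\le|I\setminus J|+d_{J_0}(c,p)+|J\setminus J_0|
<4\sigma+|J\setminus J_0|,$$
that is, $|J\setminus J_0|>2\sigma$.

Each point of $C$ differs from $c$ in at most $\sigma$ coordinates. Hence
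there is $i\in J\setminus J_0$ such that $p_i=c_i$ for at least half of the
points $p\in S\cap C$. Remove these points from $S$, remove $i$ from $J$,
and replace $z$ by $\kappa_i(z)$, which is nonzero. By (\ref{contract}),
the new triple satisfies (\ref{triple}).
\qed

We will have to multiply many polynomials given by proposition
\ref{separate}. The product stays multilinear if they involve disjoint
sets of variables, and the following standard estimate provides such sets.

\begin{lem}\label{split}
Let $P\subset\F^n$ have $N$ elements, let $m\ge1$ be an integer, and set
$\lambda=\log(mN^2)$. Then $\{1,\ldots,n\}$ is a disjoint union of $m$ sets
$I$, each of which satisfies
$$\frac{d(p,q)}{2m}-\lambda\le d_I(p,q)\le\frac{2d(p,q)}{m}+\lambda
\qquad\mbox{for all } p,q\in P.$$
\end{lem}
\proof
Assign the indices to the $m$ sets independently and uniformly at random.
For a given set $I$ and given points $p\ne q$, the variable $X=d_I(p,q)$ is
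binomial with mean $\mu=d(p,q)/m$. The expectations of $2^X$ and $2^{-X}$
are at most $e^\mu\le2^{2\mu}$ and $e^{-\mu/2}\le2^{-\mu/2}$ respectively.
By Markov's inequality, each of the two required inequalities fails with
probability at most $2^{-\lambda}$. There are fewer than $mN^2=2^\lambda$
inequalities in all.
\qed

\section{Locally multilinear functions}

We now construct the functions that will serve as invariants. Throughout
this section $P\subset\F^n$ is a finite set, and
$B(c,\rho)=\{p\in P\mid d(p,c)\le\rho\}$.

\begin{defn}
Let $J\subset\{1,\ldots,n\}$ and $w>0$. A function $\theta:P\to\F$ is {\em
$w$-locally multilinear in $J$} if on every subset of $P$ of diameter at
most $w$ it agrees with some polynomial multilinear in $J$. We omit the
mention of $J$ when $J=\{1,\ldots,n\}$.
\end{defn}

\begin{lem}\label{cutoff}
Let $\theta$ be $w$-locally multilinear in $J$, let $I$ be disjoint from $J$,
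and let $C\subset P$ be a set of points at mutual distances greater than
$2\rho+w$. For each $c\in C$, let $f_c$ be a polynomial multilinear in $I$
such that
$$\theta(p)f_c(p)=0\qquad\mbox{whenever } \rho-w<d(p,c)\le\rho.$$
Define $\theta'$ to be $\theta\cdot(1-f_c)$ on $B(c,\rho)$, for $c\in C$, and
$\theta$ outside these balls. Then $\theta'$ is $w$-locally multilinear in
$I\cup J$.
\end{lem}
\proof
A set $S\subset P$ of diameter at most $w$ meets at most one of the balls.
If it meets none, then $\theta'=\theta$ on $S$. If $S\subset B(c,\rho)$,
then $\theta'$ is given on $S$ by the product of a polynomial multilinear
in $J$ and of one multilinear in $I$. Finally, if $S$ meets $B(c,\rho)$
without being contained in it, then every $p\in S\cap B(c,\rho)$ has
$d(p,c)>\rho-w$, and again $\theta'=\theta$ on $S$.
\qed

The next statement is the main step of the paper. In contrast with
proposition \ref{separate}, its only assumption is on the number of points.

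\begin{prop}\label{urysohn}
Let $K\ge1$ be an integer, assume that $|P|<2^{4K^2}$, and let $U\subset P$
be nonempty. Then there is a $2^{10K}$-locally multilinear function
$\theta:P\to\F$ that is equal to $1$ on $U$ and vanishes at every $p$ with
$d(p,U)\ge2^{18K}$.
\end{prop}
\proof
Set
$$N=|P|,\quad D=2^{4K},\quad m=KD,\quad w=2^{10K},\quad
r_k=256^k\,w\quad(0\le k\le K),$$
so that $N<D^K$ and $r_K=2^{18K}$. We have $w/m=2^{6K}/K$ and $K^3\le4^K$.
Therefore
\begin{equation}\label{numbers}
\log(mN^2)\le13K^2\le\frac wm,\qquad
D(\log N+1)\le2^{4K}\cdot5K^2\le\frac{9w}m.
\end{equation}
Take the $m$ sets given by lemma \ref{split} and label them $I_{k,j}$, with
$0\le k<K$ and $1\le j\le D$. Let $J_k$ be the union of the $I_{h,j}$ with
$h<k$. For $0\le k\le K$, define
$$H_k=\{p\in P\ :\ |B(p,r_k)|\ge D^k\}.$$
Then $H_0=P$ and $H_K=\emptyset$. We construct by induction functions
$\theta_k$ with the following properties:

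a) $\theta_k$ is $w$-locally multilinear in $J_k$;

b) $\theta_k=1$ on $U$;

c) $\theta_k(p)=0$ if $p\notin H_k$ and $d(p,U)\ge r_k$.

\noindent One can take $\theta_0=1$, and $\theta_K$ will be the required
function. Assume that $\theta_k$ is given, with $k<K$, and write $r=r_k$.
We will obtain $\theta_{k+1}$ by multiplying $\theta_k$ pointwise by other
functions. Hence, for c), it will be enough to make it vanish on
$$Z=\{p\in H_k\setminus H_{k+1}\ :\ d(p,U)\ge256r\}.$$

{\em Covering.} Call a set {\em separated} if its points are at mutual
distances greater than $2r$. Let $c\in Z$. The balls of radius $r$ centred
at the points of a separated subset of $H_k\cap B(c,255r)$ are disjoint.
Each has at least $D^k$ points, and all lie in $B(c,256r)$, which has fewer
than $D^{k+1}$ points. So such a subset has fewer than $D$ elements. By
taking maximal separated subsets, we see that every subset of
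$H_k\cap B(c,255r)$ is a union of fewer than $D$ sets of diameter at most
$4r$.

Let $C$ be a maximal separated subset of $Z$. Each $c\in C$ has fewer than
$D$ points of $C$ within distance $241r$. By greedy colouring, we can thus
divide $C$ into classes $C_1,\ldots,C_D$ such that the points of one class
are at mutual distances greater than $241r$.

{\em Interpolation.} For $c\in C_j$, set $I=I_{k,j}$ and
$$U_c=H_k\cap B(c,2r),\qquad
U'_c=\{p\in H_k\ :\ 119r\le d(p,c)\le120r\}.$$
We claim that there is a polynomial $f_c$, multilinear in $I$, equal to $1$
on $U_c$ and to $0$ on $U'_c$. If $U'_c$ is empty we take $f_c=1$.
Otherwise put $\sigma=9r/m$. By lemma \ref{split} and the first inequality
of (\ref{numbers}), a set of diameter at most $4r$ has $d_I$-diameter at
most $8r/m+r/m=\sigma$. By the second inequality of (\ref{numbers}), the
projections of $U_c$ and $U'_c$ to $\F^I$ are then $\sigma$-clustered. Their
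distance is at least
$$\frac{117r}{2m}-\frac rm\ge\frac{54r}m=6\sigma,$$
and the claim follows from proposition \ref{separate}.

{\em Cutting off.} Let $\rho=120r$. Starting from $\theta_k$, we apply lemma
\ref{cutoff} successively for $j=1,\ldots,D$, with the set of variables
$I_{k,j}$, the centres $C_j$ and the polynomials $f_c$. Let us check its
hypotheses. The sets of variables are disjoint from each other and from
$J_k$. Since $w\le r$, the centres in $C_j$ are at distances greater than
$2\rho+w$. Every $p\in B(c,\rho)$ satisfies
\begin{equation}\label{far}
d(p,U)\ge256r-120r\ge r.
\end{equation}
Suppose that $\rho-w<d(p,c)\le\rho$. If $p\in H_k$, then $p\in U'_c$ and
$f_c(p)=0$. If $p\notin H_k$, then $\theta_k(p)=0$ by c) and (\ref{far}),
and so the current function also vanishes at $p$. Thus the lemma applies at
each step.

Let $\theta_{k+1}$ be the function obtained at the end. It satisfies a) by
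lemma \ref{cutoff}. It satisfies b) because, by (\ref{far}), the balls
$B(c,\rho)$ do not meet $U$. By the maximality of $C$, every point of $Z$
lies in some $U_c$, where $1-f_c$ vanishes. This gives c).
\qed

\section{Lower bounds}

We return to decompositions. The theorem below says that a short sequence
of moves cannot transfer anything between two groups of terms that are far
from each other.

\begin{thm}\label{main1}
Let $\F$ be any field, let $K\ge1$ be an integer, and let $\D,\D'$ be
decompositions of the same tensor. Assume that the set of the terms
occurring in $\D$ or in $\D'$ is a disjoint union $A\cup B$, such that:

i) $d(a,b)\ge2^{18K}$ for all $a\in A$ and $b\in B$;

ii) the terms of $\D$ that lie in $A$ and the terms of $\D'$ that lie in $A$
have different sums.

\noindent Then every sequence of moves of width $2^{10K}$ leading from $\D$
to $\D'$ involves at least $2^{4K^2}$ distinct terms. In particular,
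$$\dist(\D,\D')\ge\tfrac13\,2^{4K^2}.$$
\end{thm}

We postpone the proof and give two applications first. A {\em Waring
decomposition} of a tensor of $W^{\otimes n}$ is a decomposition whose terms
have the form $c_jv_j^{\otimes n}$, with the vectors $v_j\in W$ pairwise non
proportional. For $n\ge2^{18}$ we set
$$L(n)=\tfrac13\,2^{4\lfloor(\log n)/18\rfloor^2}=n^{(1/81-o(1))\log n}.$$

\begin{thm}\label{waring}
If $\D\ne\D'$ are Waring decompositions of one tensor of order
$n\ge2^{18}$, then $\dist(\D,\D')\ge L(n)$.
\end{thm}
\proof
There is a vector $v\ne0$ such that $v^{\otimes n}$ occurs in $\D$ and in
$\D'$ with different coefficients, one of which may be zero. Let $A$ consist
of the terms proportional to $v^{\otimes n}$, and $B$ of the others. A term
of $A$ and a term of $B$ differ in all $n$ slots, so theorem \ref{main1}
applies with $K=\lfloor(\log n)/18\rfloor$.
\qed

Next, let $S_n$ be the space of polynomials of degree at most $n$ in one
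variable, and let $M_n\in(S_1^*)^{\otimes n}\otimes S_n$ be the tensor of the
multiplication map $S_1^{\otimes n}\to S_n$. For $a\in\F$, let
$\epsilon_a\in S_1^*$ be evaluation at $a$. A set $X\subset\F$ with $n+1$
elements, with Lagrange basis $(\ell_a)_{a\in X}$, gives the decomposition
$$\D_X:\qquad M_n=\sum_{a\in X}\epsilon_a^{\otimes n}\otimes\ell_a.$$
No decomposition of $M_n$ has fewer terms, because the multiplication map
is surjective.

\begin{thm}\label{toom}
If $n\ge2^{18}$ and $X\ne X'$ are subsets of $\F$ with $n+1$ elements, then
$\dist(\D_X,\D_{X'})\ge L(n)$.
\end{thm}
\proof
For $a\in X\setminus X'$, the term $\epsilon_a^{\otimes n}\otimes\ell_a$
differs in the first $n$ slots from all the other terms of both
decompositions. Apply theorem \ref{main1}, with $A$ consisting of this term
alone.
\qed

\noindent{\bf Proof of theorem \ref{main1}:}
Extension of scalars preserves the hypotheses and takes moves to moves, so
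we may assume that $\F$ is infinite. Fix a sequence of moves of width
$2^{10K}$ from $\D$ to $\D'$, let $E$ be the set of the terms involved, and
suppose that $|E|<2^{4K^2}$. For a term $t$, let $m_t$ be its multiplicity
in $\D$ minus its multiplicity in $\D'$. Then $m_t=0$ unless
$t\in E\cap(A\cup B)$, and by ii)
$$z=\sum_{t\in A\cap E}m_t\,t\ne0.$$
Let $\alpha$ and $x$ be given by proposition \ref{coord} for $E$ and $z$. Let
$\theta$ be given by proposition \ref{urysohn} for $P=x(E)$ and
$U=x(A\cap E)$. For $t\in E$, define
$$\Theta(t)=\alpha(t)\,\theta(x(t)).$$

The terms involved in a single move are mapped by $x$ to a set of diameter
at most $2^{10K}$, on which $\theta$ is a multilinear polynomial. By
proposition \ref{coord}, $\Theta$ agrees on these terms with a linear form
on $V$. Hence its sum over the removed terms equals its sum over the
inserted ones. Adding over all the moves, we obtain
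$$\sum_{t\in E}m_t\,\Theta(t)=0.$$
On the other hand $\Theta=\alpha$ on $A\cap E$, and $\Theta=0$ on $B\cap E$
by i). So the same sum is equal to $\alpha(z)\ne0$, a contradiction.

The last assertion holds because an elementary move involves at most three
terms.
\qed

\begin{rem}
Theorem \ref{toom} applies even if $X$ and $X'$ differ in a single point.
Over the complex numbers the decompositions $\D_X$ form a connected family,
so decompositions of minimal length that are arbitrarily close in the
Euclidean topology can be at superpolynomial distance.
\end{rem}

\section{Relations among simple tensors}

For the upper bound we need two facts about relations. To {\em erase} a
relation means to transform it into the empty multiset by elementary moves.
Elementary moves remain such after tensoring with a fixed term in further
slots, and they can be carried out inside any larger multiset.

The first lemma uses the reduction to a basis of Raz and Shpilka
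(\cite{rs}), arranged by halving the set of slots, as Forbes and Shpilka do
in identity testing (\cite{fs}).

\begin{lem}\label{halving}
Let $m\ge2$. A relation of order $n$ with at most $m$ terms can be erased in
at most $3m^{\lceil\log n\rceil+1}$ moves.
\end{lem}
\proof
Set $T_0=m$ and $T_l=mT_{l-1}+m^2$. Then
$$T_l=m^{l+1}+m^2\,\frac{m^l-1}{m-1}\le3m^{l+1}.$$
We prove by induction on $l$ that $T_l$ moves suffice if $n\le2^l$. If
$n=1$, one adds up the terms two at a time. Otherwise, divide the slots into
two nonempty groups of at most $2^{l-1}$ each, and write the terms
accordingly as $a_j\otimes b_j$. We may assume that $b_1,\ldots,b_s$ is a
basis of the span of all the $b_j$. Write $b_j=\sum_{k\le s}c_{jk}b_k$.

For each $j>s$, insert the pairs $\pm c_{jk}a_j\otimes b_k$, $k\le s$. The
tensors $b_j$, $-c_{j1}b_1,\ldots,-c_{js}b_s$ form a relation with at most
$s+1\le m$ terms in the second group of slots. Erase its tensor product with
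$a_j$. In this way $a_j\otimes b_j$ is replaced by the terms
$c_{jk}a_j\otimes b_k$, $k\le s$, in at most $s+T_{l-1}$ moves.

We are left with the terms $c_{jk}a_j\otimes b_k$, for all $j$ and all
$k\le s$. Since their sum is zero and $b_1,\ldots,b_s$ are independent, we
have $\sum_jc_{jk}a_j=0$ for every $k$. These are $s$ relations with at most
$m$ terms in the first group of slots, and we erase their tensor products
with the corresponding $b_k$. The total number of moves is at most
$$(m-s)(s+T_{l-1})+sT_{l-1}\le T_l.$$
\qed

The second lemma is a special case of the splitting theorem of Lovitz and
Petrov (\cite{lp}). We include a short proof, by the stabilizer argument
used for products of linear codes (see \cite{mz}).

\begin{lem}\label{circuit}
Let $t_1,\ldots,t_m$ be linearly dependent terms, no proper subfamily of
which is dependent. Then there are at most $m-2$ slots in which their
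factors are not all proportional.
\end{lem}
\proof
We may assume that $\F$ is infinite. Write $t_j=v_{j1}\otimes\cdots\otimes
v_{jn}$, and choose $\alpha=\alpha_1\otimes\cdots\otimes\alpha_n$ vanishing
at no $t_j$. Regard $\F^m$ as an algebra under componentwise multiplication.
Let $X_i\subset\F^m$ be the space of the vectors
$(\beta(v_{ji})/\alpha_i(v_{ji}))_j$, with $\beta\in V_i^*$. It contains $1$,
and it consists of constants exactly when the factors in slot $i$ are all
proportional. Let $A_0=\F\cdot1$, and let $A_i$ be the span of the products
of elements of $A_{i-1}$ and of $X_i$. Then
$A_0\subset A_1\subset\cdots\subset A_n$, and
$$A_n=\{(\varphi(t_j)/\alpha(t_j))_j\ :\ \varphi\in V^*\}.$$
By minimality, $A_n$ is the hyperplane orthogonal to a vector $c$ with no
zero coordinate.

Suppose that $A_i=A_{i-1}$, and let $f\in X_i$. Then $fA_{i-1}\subset
A_{i-1}$, and therefore $fA_n\subset A_n$. So $fc$ is orthogonal to $A_n$,
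hence proportional to $c$, and $f$ is constant. Thus each slot with non
proportional factors gives a strict inclusion $A_{i-1}\ne A_i$. As
$\dim A_0=1$ and $\dim A_n=m-1$, there are at most $m-2$ of them.
\qed

\section{An upper bound independent of the order}

We can now bound the distance between any two decompositions of a tensor by
a function of their lengths.

\begin{thm}\label{main2}
Let $\F$ be any field, let $r\ge2$, and let $\D,\D'$ be decompositions with
at most $r$ terms of one tensor of order $n$. Then
$$\dist(\D,\D')\le(2r)^{\log n+3}\qquad\mbox{and}\qquad
\dist(\D,\D')\le(2r)^{\log r+5}.$$
\end{thm}

\begin{rem}
By theorems \ref{toom} and \ref{main2}, any two distinct decompositions
$\D_X$ of the multiplication tensor $M_n$ are at distance
$n^{\Theta(\log n)}$.
\end{rem}

Theorem \ref{intro2} is contained in the following consequence, which we
record ahead of the proof.

\begin{cor}\label{order}
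If $\F$ is infinite and $r>2^{18}$, then
$$L(r-1)\le\delta(r)\le(2r)^{\log r+5}.$$
\end{cor}
\proof
The first inequality is theorem \ref{toom} with $n=r-1$, and the second is
theorem \ref{main2}.
\qed

\noindent{\bf Proof of theorem \ref{main2}:}
Set $m=2r\ge4$. Insert in $\D$ the pair $t,-t$ for each term $t$ of $\D'$;
this takes at most $r$ moves. The result is the union of $\D'$ and of a
relation ${\cal R}$ with at most $m$ terms, and it remains to erase
${\cal R}$. Lemma \ref{halving} gives
$$\dist(\D,\D')\le r+3m^{\log n+2}\le m^{\log n+3}.$$

For the second bound, we show that the number of terms of a nonempty
relation with at most $m$ terms can be lowered in at most
$m+3m^{\log r+3}$ moves. Choose a minimal dependent subfamily
$t_1,\ldots,t_s$ of its terms, and write $\sum_jc_jt_j=0$ with $c_1=1$. For
each $j$ with $c_j\ne1$, split $t_j$ into $c_jt_j$ and $(1-c_j)t_j$. By lemma
\ref{circuit}, the relation $c_1t_1,\ldots,c_st_s$ is obtained from a
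relation of order at most $m$ by tensoring with a fixed term in the
remaining slots, if there are any. By lemma \ref{halving} it can be erased
in at most $3m^{\lceil\log m\rceil+1}\le3m^{\log r+3}$ moves. What is left
is a relation in which $t_1$ has disappeared and every other term has been
replaced by at most one term.

Repeating this at most $m$ times erases ${\cal R}$. Hence
$$\dist(\D,\D')\le r+m^2+3m^{\log r+4}\le m^{\log r+5}.$$
\qed

\begin{thebibliography}{99}
\bibitem{aih} Y.~Arai, Y.~Ichikawa, K.~Hukushima, {\em Adaptive flip graph
algorithm for matrix multiplication}, Proceedings of ISSAC 2024.
\bibitem{assouad} P.~Assouad, {\em Plongements lipschitziens dans
${\bf R}^n$}, Bull. Soc. Math. France {\bf 111} (1983), 429--448.
\bibitem{ck} S.~Chen, M.~Kauers, {\em Flip graphs for polynomial
multiplication}, arXiv:2502.06264.
\bibitem{fs} M.~Forbes, A.~Shpilka, {\em Quasipolynomial-time identity
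testing of non-commutative and read-once oblivious algebraic branching
programs}, Proceedings of FOCS 2013.
\bibitem{gh} D.~Grigoriev, E.~Hirsch, {\em Algebraic proof systems over
formulas}, Theoret. Comput. Sci. {\bf 303} (2003), 83--102.
\bibitem{gromov} M.~Gromov, {\em Groups of polynomial growth and expanding
maps}, Publ. Math. IH\'ES {\bf 53} (1981), 53--73.
\bibitem{ht} P.~Hrube\v s, I.~Tzameret, {\em The proof complexity of
polynomial identities}, Proceedings of the IEEE Conference on Computational
Complexity, 2009.
\bibitem{km} M.~Kauers, J.~Moosbauer, {\em Flip graphs for matrix
multiplication}, Proceedings of ISSAC 2023.
\bibitem{koyfman} D.~Koyfman, {\em Flip graphs in higher dimensions:
searching for one-step multiplication algorithms}, arXiv:2612.03901.
\bibitem{lp} B.~Lovitz, F.~Petrov, {\em A generalization of Kruskal's
theorem on tensor decomposition}, Forum Math. Sigma {\bf 11} (2023), e27.
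\bibitem{mz} D.~Mirandola, G.~Z\'emor, {\em Critical pairs for the product
Singleton bound}, IEEE Trans. Inform. Theory {\bf 61} (2015), 4928--4937.
\bibitem{potechin} A.~Potechin, {\em Bounds on monotone switching networks
for directed connectivity}, J. ACM {\bf 64} (2017), article 29.
\bibitem{rs} R.~Raz, A.~Shpilka, {\em Deterministic polynomial identity
testing in non-commutative models}, Comput. Complexity {\bf 14} (2005),
1--19.
\end{thebibliography}
\end{document}
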